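\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{probl}{Problem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CC}{\mathrm{C}}
\newcommand{\Cnt}{\mathrm{C}_{0/1}}
\newcommand{\dec}{\mathrm{D}}
\newcommand{\Sup}[1]{\mathrm{sup}(#1)}
\newcommand{\mon}[1]{\mathrm{mon}(#1)}
\newcommand{\lin}[1]{\overline{#1}}
\newcommand{\lenv}[1]{{#1}_{\mathrm{le}}}
\newcommand{\henv}[1]{{#1}_{\mathrm{he}}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly Optimal Gaps and Lower Bounds\\ for Monotone Counting Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monotone arithmetic circuit \emph{counts} a polynomial if the two agree on all $0$-$1$ inputs, and \emph{decides} it if they vanish on the same $0$-$1$ inputs. Jukna separated deciding, counting and computing of multilinear polynomials in $n$ variables by factors $2^{\Omega(\sqrt n)}$. We raise both gaps to $2^{n-o(n)}$, which is the best possible exponent. For every $\eps>0$, we also give an explicit polynomial that can be counted with $O(n)$ gates, while its lower envelope needs $2^{(1-\eps)n}$ gates to be counted. We then strengthen both of Jukna's general lower bounds. This solves two of his problems: Schnorr's bound holds for counting circuits, and a direct argument shows that counting $s$-$t$ paths on $n$ nodes takes $2^{\Theta(n)}$ gates.

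\medskip
\noindent{\bf Keywords:} monotone circuits, counting complexity, lower bounds, expanders
\end{abstract}

\section{Introduction}

We study polynomials $f(x_1,\ldots,x_n)$ with nonnegative coefficients. Let $\mon f$ be the set of monomials occurring in $f$. The \emph{support} $\Sup f$ is the family of the variable sets of these monomials. A polynomial is \emph{monic} if all its nonzero coefficients are $1$. For a family $A$ of sets of variables, put
\[
f_A=\sum_{a\in A}\ \prod_{x\in a}x\,,
\]
and let $\min(A)$ be the family of inclusion-minimal members of $A$. Logarithms are binary.

A \emph{circuit} has sum and product gates of fanin two, and its inputs are variables and positive constants. Its size is the number of gates. Expanding the output gives the polynomial $F$ \emph{produced} by the circuit. Following Jukna~\cite{Juk15}, we say that the circuit
\begin{itemize}
\item \emph{computes} $f$ if $F=f$;
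\item \emph{counts} $f$ if $F$ and $f$ agree on $\{0,1\}^n$;
\item \emph{decides} $f$ if $F$ and $f$ have the same roots in $\{0,1\}^n$.
\end{itemize}
The corresponding minimum sizes are $\CC(f)\geq\Cnt(f)\geq\dec(f)$. Deciding circuits are monotone boolean circuits in another notation.

\begin{rem}
The circuits in~\cite{Juk15} have no constants. Our upper bounds do not use constants, so our bounds hold in both versions of the model. With constants, every multilinear polynomial has $\CC(f)=O(2^n)$. Without them, this still holds for monic polynomials. So $2^n$ is the limit for all gaps that are not caused merely by large coefficients.
\end{rem}

Computing circuits are well understood. Their lower bounds go back to Schnorr~\cite{Sch} and to Jerrum and Snir~\cite{JS}, and Gashkov and Sergeev~\cite{GS} reached $2^{n-o(n)}$ for explicit polynomials. These proofs use the fact that, when the target is multilinear, the two factors of a product share no variables. Counting circuits may use $x^2=x$, so their factors can overlap.

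Sengupta and Venkateswaran~\cite{SV} showed that overlaps do not help for the permanent. Jukna~\cite{Juk15} proved that they do help in general. He obtained gaps $2^{\Omega(\sqrt n)}$ between computing and counting, and between counting and deciding. He also gave two general lower bounds for counting circuits. (We use the theorem and problem numbers of the arXiv version of his paper.) A related gap between read-once and read-twice boolean circuits appears in~\cite{Juk22}.

Two results with a linear exponent are implicit in the literature.
Bova, Capelli, Mengel and Slivovsky~\cite{BCMS} found monotone $2$-CNFs of linear size that need decomposable circuits (DNNFs) of size $2^{cn}$, for a small constant $c>0$. Reading such a CNF as an arithmetic formula gives $\CC(f)/\Cnt(f)\geq 2^{\Omega(n)}$, though it gives no lower bound on counting. Next, Jukna's bound for designs gives $\Cnt(f)\geq 2^{cn}$, again for a small $c$, when the design is a good code. For deciding circuits, the best explicit lower bound is still $2^{n^{1/2-o(1)}}$; see~\cite{CKR,CFMSY}.

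This leaves the following questions.
\begin{enumerate}
\item Can the two gaps come close to $2^n$?
\item Can an explicit polynomial need nearly $2^n$ gates to be counted?
\item Is counting ever much easier than computing for a \emph{homogeneous} multilinear polynomial?
\end{enumerate}
We show that the answer to each of them is yes.

\section{Results}

The \emph{linearization} $\lin f$ is obtained from $f$ by lowering all positive exponents to $1$. By \cite[Lemma~5]{Juk15}, a circuit producing $F$ counts $f$ exactly when $\lin F=\lin f$, and then $\Sup F=\Sup f$. It decides $f$ exactly when $\min(\Sup F)=\min(\Sup f)$.

The \emph{lower envelope} $\lenv f$ and the \emph{higher envelope} $\henv f$ are the parts of $f$ of smallest and of largest degree. Jerrum and Snir~\cite{JS} observed that
\begin{equation}\label{eq:env}
\CC(f)\geq\max\{\CC(\lenv f),\CC(\henv f)\}\,.
\end{equation}

\subsection{Gaps}

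Theorem~2 of~\cite{Juk15} gives polynomials with $\Cnt(f)=O(n)$ and $\Cnt(g)=O(n^{3/2})$ for which $\Cnt(\henv f)$ and $\Cnt(\lenv g)$ are $2^{\Omega(\sqrt n)}$. Our first theorem makes both upper bounds and both exponents linear. For lower envelopes, the constant in the exponent is as good as it can be. We call a polynomial \emph{explicit} if a circuit counting it can be built in time polynomial in $n$.

\begin{thm}\label{thm:env}
For every fixed $\eps>0$ and all large $n$, there are explicit multilinear polynomials $f$ and $g$ of $n$ variables such that $\Cnt(f)=O(n)$ and $\Cnt(g)=O(n)$, but
\[
\Cnt(\henv f)=2^{\Omega(n)}\qquad\text{and}\qquad \Cnt(\lenv g)\geq 2^{(1-\eps)n}\,.
\]
\end{thm}

The polynomial $\lenv g$ is monic, and its monomials can be recognized in polynomial time. So this theorem also answers the second question.

If we give up explicitness and allow polynomial size, the gap between computing and counting becomes optimal up to a polynomial factor. The same construction separates counting from deciding.

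\begin{thm}\label{thm:opt}
For all large $n$, there are multilinear polynomials $f$ and $g$ of $n$ variables, with $f$ monic and homogeneous, such that
\begin{itemize}
\item[\rm(i)] $\Cnt(g)=O(n^4)$, but $\CC(g)=\Omega(2^n/n^5)$;
\item[\rm(ii)] $\dec(f)=O(n^4)$, but $\Cnt(f)\geq 2^{n-O(\sqrt n\log n)}$.
\end{itemize}
\end{thm}

A large gap $\Cnt(f)/\dec(f)$ is easy to get by adding $x_1+\cdots+x_n$ to a random polynomial, because the short monomials absorb all the others. In (ii), no monomial absorbs any other.

The gaps between computing and counting mentioned so far all use monomials of different degrees. This is not necessary.

\begin{thm}\label{thm:hom}
For all large $n$, there is an explicit monic homogeneous multilinear polynomial $f$ of $n$ variables with $\Cnt(f)=O(n)$ and $\CC(f)=2^{\Omega(n)}$.
\end{thm}

\subsection{Lower bounds}

Let $\#_r(A)$ be the largest number of members of $A$ that contain a common $r$-element set. Theorem~8 of~\cite{Juk15} bounds $\Cnt(f)$ in terms of these numbers, provided that no set of $\Sup f$ has size in the interval $[m/3,m)$. We remove this assumption.

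\begin{thm}\label{thm:deg}
Let $f$ be any polynomial, $m$ an integer, and $2\leq\theta<m$. Let $A_i$ be the family of $i$-element sets in $\Sup f$, and suppose that $H=\bigcup_{i\geq m}A_i$ is nonempty. Then, for some integer $r$ with $\theta/2<r\leq\theta$,
\[
\Cnt(f)\geq\frac{|H|}{\#_{m-r}(H)\cdot\Big(\#_r(H)+\sum_{j=1}^r\binom rj\,\#_r(A_{m-j})\Big)}\,.
\]
\end{thm}

For $m\geq3$, Jukna's theorem is the case $\theta=2m/3$. Under his assumption, the sum over $j$ vanishes.

The \emph{join} of two families is $B*C=\{b\cup c: b\in B,\ c\in C\}$. A \emph{rectangle} in $A$ is a pair $(B,C)$ with $B*C\subseteq A$. We view it as a matrix with rows $b\in B$, columns $c\in C$ and entries $b\cup c$. Call $A$ \emph{$(k,l)$-coverable} if every rectangle in $A$ has at most $k$ rows and at most $l$ columns with the following property: each member of $\min(A)$ that occurs in the matrix occurs in one of these rows or columns.

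\begin{thm}\label{thm:cover}
Let $k,l\geq1$, and let $A=\Sup f$ be $(k,l)$-coverable. If a circuit with $s_+$ sum gates and $s_\times$ product gates counts $f$, then
\[
|\min(A)|\leq k+kl\,s_++k(k-1)l\,s_\times\,.
\]
In particular, $\Cnt(f)\geq(|\min(A)|-k)/(k^2l)$.
\end{thm}

\begin{rem}
Call $A$ \emph{$(k,l)$-free}, where $k\leq l$, if every rectangle in $A$ has $|\min(B)|\leq k$ or $|\min(C)|\leq l$. For such families, Theorem~9 of~\cite{Juk15} gives the bound $|\min(A)|/(2kl^2)$. Free families are coverable: if $b\cup c\in\min(A)$ and $b'\in B$ is a subset of $b$, then $b'\cup c=b\cup c$. So Theorem~\ref{thm:cover} gives at least the same bound once $|\min(A)|\geq2k$.

Freeness cannot give bounds close to $2^n$. Split a largest set of $A$, of size $m$, into two halves. Let the rows be the first half extended by any $\lfloor m/4\rfloor$ elements of the second, and define the columns symmetrically. This rectangle has only one distinct entry, yet it forces $l\geq\binom{\lfloor m/2\rfloor}{\lfloor m/4\rfloor}$. Since $|A|2^{-m}\leq(3/2)^n$, the bound obtained from freeness is at most $(3/2)^nn^{O(1)}$.
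\end{rem}

Coverability follows from a local condition. A \emph{$k$-grid} in $A$ consists of sets $b_1,\ldots,b_k$ and $c_1,\ldots,c_k$ whose $k^2$ unions $b_i\cup c_j$ are pairwise distinct members of $A$. A rectangle is \emph{one-sided} if its entries depend only on the row, or only on the column. Our main structural result is the following.

\begin{lem}\label{lem:one}
Let $n\geq2$ and $2\leq k\leq2^n$. There is a number $K=2^{O(\sqrt{n\log n\log k})}$ with the following property. If $A$ is an antichain on $n$ variables without a $k$-grid, and $(B,C)$ is a rectangle in $A$, then $B\times C$ is a union of at most $K$ products $B'\times C'$ for which $(B',C')$ is one-sided.
\end{lem}

All entries of a one-sided rectangle occur in a single row or in a single column. Hence such an antichain is $(K,K)$-coverable, and Theorem~\ref{thm:cover} gives the next bound.

\begin{thm}\label{thm:grid}
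If $f$ has $n\geq2$ variables and $\Sup f$ is an antichain without a $k$-grid, where $2\leq k\leq 2^n$, then
\[
\Cnt(f)+1\geq|\Sup f|\cdot2^{-O(\sqrt{n\log n\log k})}\,.
\]
\end{thm}

This is a counting version of the following bound of Gashkov and Sergeev~\cite{GS}. If $\mon{PQ}\subseteq\mon f$ always implies $|\mon P|\leq k$ or $|\mon Q|\leq k$, then
\begin{equation}\label{eq:GS}
\CC(f)+1\geq|\mon f|/k^3\,.
\end{equation}

\section{Some Applications}

Let $\Path_n=f_A$, where $A$ consists of the edge sets of all simple $s$-$t$ paths in the complete undirected graph on $\{s,1,\ldots,n,t\}$. Jukna derived $\Cnt(\Path_n)\geq2^{n^{\Omega(1)}}$ from lower bounds for monotone real circuits, and asked for a direct proof \cite[Problem~2]{Juk15}. Theorem~\ref{thm:deg} gives one, with an exponent of the right order: dynamic programming over subsets of nodes computes $\Path_n$ with $O(n^22^n)$ gates.

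\begin{cor}
For all large $n$, $\Cnt(\Path_n)\geq2^{0.29n}$.
\end{cor}

\begin{proof}
Take $m=n+1$ and $\theta=2n/7$. Then $H=A_m$ consists of the $n!$ Hamiltonian paths. We claim that, for $q\leq n$ and $0\leq j\leq n-q$,
\begin{equation}\label{eq:path}
\#_q(A_{m-j})\leq2^{\min\{q,n-q\}}\,(n-q)!/j!\,.
\end{equation}
Fix $q$ edges that lie on some path in $A_{m-j}$. They split the nodes into $n+2-q$ components, each a path or a single node. Since $m-j>q$, the nodes $s$ and $t$ are in different components, and $n-q$ other components remain. To specify a path in $A_{m-j}$ through the fixed edges, choose the $j$ omitted nodes among these components, order the other $n-q-j$ components, and orient those that have an edge. At most $\min\{q,n-q\}$ components need an orientation. This proves~\eqref{eq:path}.

Apply \eqref{eq:path} with $q=r$ and with $q=m-r$. The denominator in Theorem~\ref{thm:deg} is then at most
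\[
4^r\,r!\,(n-r)!\sum_{j=0}^r\binom rj\frac1{j!}\leq4^r\,r!\,(n-r)!\,e^{2\sqrt r}\,.
\]
So $\Cnt(\Path_n)\geq\binom nr4^{-r}e^{-2\sqrt r}$ for some $n/7<r\leq2n/7$. Let $h$ be the binary entropy function. The concave function $h(x)-2x$ exceeds $0.291$ at $x=1/7$ and at $x=2/7$, and hence between these points.
\end{proof}

A family $A$ is \emph{cover-free} if, for $a,a',a''\in A$, the inclusion $a\subseteq a'\cup a''$ implies $a\in\{a',a''\}$. Schnorr~\cite{Sch} proved that computing $f_A$ then takes $|A|-1$ sum gates. Problem~3 of~\cite{Juk15} asks whether this extends to counting. It does, with no loss.

\begin{cor}
If $\Sup f$ is cover-free, then every circuit counting $f$ has at least $|\Sup f|-1$ sum gates.
\end{cor}

\begin{proof}
A cover-free family is an antichain. In a rectangle, fix a row $b_0$ and a column $c_0$. Each entry $b\cup c$ is contained in $(b\cup c_0)\cup(b_0\cup c)$, so it equals $b\cup c_0$ or $b_0\cup c$. Thus Theorem~\ref{thm:cover} applies with $k=l=1$.
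\end{proof}

To apply Theorem~\ref{thm:grid}, we need dense families without grids. Limited independence supplies them.

\begin{lem}\label{lem:dense}
For all large even $n$, there is a family $A$ of $(n/2)$-element subsets of an $n$-element set such that
\begin{itemize}
\item[\rm(a)] $A$ has no $12n$-grid;
\item[\rm(b)] every set of $n/2+1$ elements contains a member of $A$, and $|A|\geq2^n/n^2$;
\item[\rm(c)] membership in $A$ can be tested by a (non-monotone) boolean circuit of size $O(n^4)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $k=12n$ and $m=n/2$, and identify subsets with elements of $\mathrm{GF}(2^n)$. Choose a uniformly random univariate polynomial $p$ of degree less than $k^2$ over this field. Put an $m$-element set $a$ into $A$ unless the first three bits of $p(a)$ are all zero. The events $a\in A$ have probability $7/8$ and are $k^2$-wise independent. Horner's rule gives~(c).

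The probability that $A$ has a $k$-grid is at most
\[
2^{2kn}(7/8)^{k^2}=\big(4\,(7/8)^{12}\big)^{kn}\leq0.81^{kn}\,.
\]
The probability that some $(m+1)$-element set contains no member of $A$ is at most $2^n8^{-m}=2^{-n/2}$. Fix $p$ for which neither event occurs. Each member of $A$ lies in $m$ sets of size $m+1$, so $|A|\geq\binom n{m+1}/m=\binom nm/(m+1)\geq2^n/n^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:env}}\label{sec:env}

We place local constraints on the edges of an expander, as was done for DNNFs in~\cite{BCMS}. Here the nodes carry long blocks of variables, and Lemma~\ref{lem:one} controls the overlaps within each block.

We use the following standard fact (see, e.g., \cite{Alon}). There is a $\gamma>0$ such that, for all large $N$, one can build in polynomial time a graph $\Gamma_N$ on $N$ nodes, of maximum degree at most $4$, in which every set $S$ of at most $N/2$ nodes has at least $\gamma|S|$ neighbors outside $S$.

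\paragraph{The construction.}
Assume $\eps<1$ and put $\delta=\eps/5$. For some constant $\rho=\rho(\delta)\geq 1$, the radius-$\rho$ neighborhood of any $\delta N$ or more nodes of $\Gamma_N$ has more than $N/2$ nodes. Let $\Gamma=([N],E)$ join all pairs of distinct nodes at distance at most $2\rho$ in $\Gamma_N$. Its degrees lie between $1$ and a constant $d=d(\delta)$, and
\begin{equation}\label{eq:exp}
\text{any two disjoint sets of at least $\delta N$ nodes are joined by an edge of $\Gamma$.}
\end{equation}
Orient the edges of $\Gamma$ arbitrarily.

Let $\ell$ be an even constant, sufficiently large in terms of $\delta$ and $d$. Let $\Sigma$ be the family of $(\ell/2)$-element subsets of $[\ell]$ given by Lemma~\ref{lem:dense}, and put $q=|\Sigma|\geq2^\ell/\ell^2$. Fix a graph without loops on the node set $\Sigma$, with adjacency written $\sigma\sim\tau$, such that
\begin{itemize}
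\item[(R1)] no two sets of $3\ell$ nodes are completely joined;
\item[(R2)] every set of at most $d$ nodes has at least $q2^{-d-1}$ common neighbors.
\end{itemize}
A uniformly random graph will do. It violates (R1) with probability at most $q^{6\ell}2^{-9\ell^2}\leq2^{-3\ell^2}$. By Chernoff's bound, it violates (R2) with probability at most $(q+1)^d\exp(-\Omega(q2^{-d}))$. Both $\Sigma$ and this graph have constant size, so they do not affect explicitness.

Put $N=\lfloor n/\ell\rfloor$ and take disjoint blocks $X_1,\ldots,X_N$ of $\ell$ variables each. We identify every block with $[\ell]$, and thus regard a tuple in $\Sigma^N$ as a set of variables. Define
\[
A=\{(\sigma_1,\ldots,\sigma_N)\in\Sigma^N:\ \sigma_i\sim\sigma_j\text{ for all }(i,j)\in E\}\,.
\]
All sets in $A$ have the same size. Choosing $\sigma_1,\sigma_2,\ldots$ in turn and using (R2), we get
\begin{equation}\label{eq:size}
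|A|\geq\big(2^{\ell-d-1}/\ell^2\big)^N\,.
\end{equation}
Let $K=2^{O(\sqrt\ell\log\ell)}$ be the number given by Lemma~\ref{lem:one} for $\Sigma$.

\begin{clm}\label{clm:cov}
The family $A$ is $(k,k)$-coverable for $k=\lfloor(3\ell K2^{\delta\ell})^N\rfloor$.
\end{clm}

\begin{proof}
Let $(B,C)$ be a rectangle in $A$. Intersecting all its rows and columns with $X_i$ gives a rectangle in $\Sigma$, which is covered by at most $K$ one-sided rectangles. Choosing one of them for each $i$, we cover $B\times C$ by at most $K^N$ nonempty products $B'\times C'$. For each of these there is a partition $[N]=I\cup J$ such that, on $B'\times C'$, the set $(b\cup c)\cap X_i$ depends only on $b$ if $i\in I$, and only on $c$ if $i\in J$.

Fix such a product, and let $U_i\subseteq\Sigma$ be the set of values of $(b\cup c)\cap X_i$ on it. Call $i$ \emph{rich} if $|U_i|\geq3\ell$. If $i\in I$ and $j\in J$, then all pairs in $U_i\times U_j$ occur, because $b$ and $c$ can be chosen independently. So, by (R1), no edge of $\Gamma$ joins a rich node of $I$ to a rich node of $J$. By~\eqref{eq:exp}, one of the two parts has fewer than $\delta N$ rich nodes.

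Suppose that this part is $I$. Then the rows $b\in B'$ give at most $(3\ell)^N2^{\delta\ell N}$ different tuples of values on the blocks in $I$. Rows that give the same tuple have the same entries in all columns of $C'$. So one row for each tuple covers $B'*C'$. If the part is $J$, we use columns instead. Summing over the $K^N$ products proves the claim.
\end{proof}

By Theorem~\ref{thm:cover}, Claim~\ref{clm:cov} and~\eqref{eq:size},
\[
\log\big(\Cnt(f_A)+1\big)\geq\log\frac{|A|}{k^3}\geq N\big(\ell-3\delta\ell-d-O(\sqrt\ell\log\ell)\big)\geq(1-4\delta)\ell N\,.
\]
Hence $\Cnt(f_A)\geq2^{(1-\eps)n}$ for all large $n$. It remains to obtain $f_A$ from envelopes. The two devices below adapt those used for the permanent in~\cite{Juk15}.

\paragraph{The lower envelope.}
Let $x_i^\sigma$ be the product of the variables of $X_i$ that belong to $\sigma$. Consider the formula
\[
G=\prod_{(i,j)\in E}\ \sum_{(\sigma,\tau):\,\sigma\sim\tau}x_i^\sigma x_j^\tau\,.
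\]
It has $O(|E|q^2\ell)=O(n)$ gates and counts $g=\lin G$. In a term of its expansion, each edge proposes a member of $\Sigma$ for each of its two ends. The variables of the term in $X_i$ form the union of the proposals for $i$. This union has at least $\ell/2$ elements, with equality exactly when all proposals for $i$ coincide. So the terms with the fewest variables correspond bijectively to the members of $A$, and $\lenv g=f_A$.

\paragraph{The higher envelope.}
Use the construction with $\eps=1/2$. Add variables $y_{e,\tau}$ for $e\in E$ and $\tau\in\Sigma$, and let $f=\lin F$, where
\[
F=\prod_{i=1}^N\ \sum_{\sigma\in\Sigma}x_i^\sigma
\bigg(\prod_{e\text{ leaves }i}\ \prod_{\tau\neq\sigma}y_{e,\tau}\bigg)
\bigg(\prod_{e\text{ enters }i}\ \prod_{\tau\sim\sigma}y_{e,\tau}\bigg).
\]
The number of variables and the size of this formula are both $\Theta(N)$. Given $n$, we now take the largest $N$ for which there are at most $n$ variables.

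The terms of $F$ are indexed by the tuples in $\Sigma^N$, and each has $\ell N/2$ of the $x$-variables. For an edge $e=(i,j)$, node $i$ supplies every $y_{e,\tau}$ except $y_{e,\sigma_i}$. Node $j$ supplies this last variable exactly when $\sigma_i\sim\sigma_j$. Hence $\henv f=f_A\cdot\prod_{e,\tau}y_{e,\tau}$. Setting all $y$-variables to $1$ gives $\Cnt(\henv f)\geq\Cnt(f_A)=2^{\Omega(n)}$. \qed

\section{Proof of Theorem~\ref{thm:opt}}

We may assume that $n$ is even, by leaving one variable unused. Let $A$ be given by Lemma~\ref{lem:dense}, and put $f=f_A$. Theorem~\ref{thm:grid} with $k=12n$ gives $\Cnt(f)\geq2^{n-O(\sqrt n\log n)}$.

A boolean function is a \emph{slice function} if, for some $m$, it rejects all inputs with fewer than $m$ ones and accepts all inputs with more than $m$ ones. Berkowitz~\cite{Ber} showed that a slice function with a boolean circuit of size $s$ has a monotone circuit of size $O(s+n^3)$; see also \cite[Chapter~10]{Juk12}. By Lemma~\ref{lem:dense}(b), the function ``the input contains a member of $A$'' is a slice function with $m=n/2$. By part~(c), it has a boolean circuit of size $O(n^4)$. Thus $\dec(f)=O(n^4)$, which proves~(ii).

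Let $G$ be the polynomial produced by this deciding circuit, and put $g=\lin G$. The same circuit counts $g$, so $\Cnt(g)=O(n^4)$. Since $\min(\Sup g)=A$ and all sets of $A$ have the same size, $\Sup{\lenv g}=A$.

Suppose that $\mon{PQ}\subseteq\mon{\lenv g}$. Then $P$ and $Q$ are multilinear and share no variables. If both had more than $12n$ monomials, their supports would give a $12n$-grid in $A$. So \eqref{eq:env} and \eqref{eq:GS} yield
\[
\CC(g)+1\geq\CC(\lenv g)+1\geq|A|/(12n)^3=\Omega(2^n/n^5)\,,
\]
which proves~(i). \qed

\section{Proof of Theorem~\ref{thm:hom}}

A row and a column of a $2\times2$ matrix always overlap, yet they always cover exactly three cells. We put one such matrix on each edge of an expander.

Take the graph $\Gamma_N$ of Section~\ref{sec:env} with $N=\lfloor n/8\rfloor$, and orient its edges. It has $M$ edges, where $N-1\leq M\leq2N$. Give each edge $e$ four variables $x_{e,\alpha,\beta}$ with $\alpha,\beta\in\{0,1\}$. Let $f=\lin F$, where
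\[
F=\prod_{i=1}^N\ \sum_{\alpha\in\{0,1\}}
\bigg(\prod_{e\text{ leaves }i}x_{e,\alpha,0}\,x_{e,\alpha,1}\bigg)
\bigg(\prod_{e\text{ enters }i}x_{e,0,\alpha}\,x_{e,1,\alpha}\bigg).
\]
Clearly $\Cnt(f)=O(n)$. Let $a_\sigma$ be the variable set of the term indexed by $\sigma\in\{0,1\}^N$. It contains all variables of an edge $e=(i,j)$ except $x_{e,1-\sigma_i,1-\sigma_j}$. So the $2^N$ sets $a_\sigma$ are distinct and have size $3M$. Thus $f$ is monic and homogeneous.

We use the decomposition lemma of Hyafil~\cite{Hya} and Valiant~\cite{Val}; see also \cite[Section~5.1]{Juk22}. It states that the support of a homogeneous multilinear polynomial $f$ of degree $m\geq3$ is a union of at most $\CC(f)$ joins $B*C$ of the following kind. For some partition $X\cup Y$ of the variables, the sets of $B$ lie in $X$, the sets of $C$ lie in $Y$, and all these sets have at least $m/3$ elements. In our case $m/3=M$.

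Fix such a join and put $Z=\{\sigma:a_\sigma\in B*C\}$. It suffices to prove that $|Z|\leq2^{N-\Omega(N)}$. Call an edge $(i,j)$ \emph{full} if $(\sigma_i,\sigma_j)$ takes all four values on $Z$. Let $z$ be the number of edges that are not full.

Each variable of a full edge is missing from some set in $B*C$. Suppose that the edge had a variable in $X$ and a variable in $Y$. We could then choose $b\in B$ missing the first and $c\in C$ missing the second. The set $b\cup c$ would miss two variables of one edge, which is impossible. So every full edge is either an \emph{$X$-edge}, with all its variables in $X$, or a \emph{$Y$-edge}.

Let $V_X$ and $V_Y$ be the sets of ends of $X$-edges and of $Y$-edges. They are disjoint. Indeed, for a common node $i$, the bit $\sigma_i$ would be determined by $b$ alone and also by $c$ alone. It would then be constant on $Z$, contrary to fullness.

A set in $B$ has at least $M$ variables, at most three on each edge and none on $Y$-edges. So there are at least $M/3-z$ $X$-edges, and likewise at least $M/3-z$ $Y$-edges. If $z\leq M/6$, then $V_X$ and $V_Y$ have at least $M/12$ nodes each. At least $\gamma M/12$ edges have exactly one end in the smaller of the two sets, and none of these edges is full. In either case, $z=\Omega(N)$.

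The edges that are not full contain a matching of size at least $z/7$. Each edge of this matching excludes one of the four values of its own pair of bits. Hence $|Z|\leq2^N(3/4)^{z/7}$. \qed

\section{Proof of Theorem~\ref{thm:deg}}\label{sec:deg}

Fix a circuit counting $f$, and put $A=\Sup f$. For a node $v$, let $B_v$ be the support of the polynomial produced at $v$, and let
\[
C_v=\{c:\ b\cup c\in A\text{ for all }b\in B_v\}\,.
\]
This is the set version of the complement of a node in~\cite{JS}. Say that $a$ \emph{passes through $v$ with part $b$} if $b\in B_v$ and $a=b\cup c$ for some $c\in C_v$. We have the following three properties.
\begin{itemize}
\item[(P1)] Every $a\in A$ passes through the output with part $a$.
\item[(P2)] If $a$ passes through $v=u+w$ with part $b$, then it passes through $u$ or $w$ with part $b$.
\item[(P3)] If $a$ passes through $v=u\times w$ with part $b$, then it passes through $u$ and $w$ with parts whose union is $b$.
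\end{itemize}
For (P1), note that at the output $B_v=A$ and $\emptyset\in C_v$. For (P2), use $B_v=B_u\cup B_w$ and $C_v\subseteq C_u\cap C_w$. For (P3), use $B_v=B_u*B_w$, together with $B_w*C_v\subseteq C_u$ and $B_u*C_v\subseteq C_w$.

Now let the circuit have size $\Cnt(f)$. Follow a set $a\in H$ from the output towards the inputs, taking the larger part at each product gate. The size of the part starts above $\theta$, ends at most at $1$, and drops by at most a factor of two in each step. So $a$ passes through some node with a part whose size lies in $(\theta/2,\theta]$. This node is a gate, because $\theta\geq2$.

Hence there is a gate $v$ through which at least $|H|/\Cnt(f)$ sets of $H$ pass with such parts. Let $b_0$ be a \emph{largest} of these parts, and put $r=|b_0|$. Each of these sets has the form $a=b\cup c$ with $|b|\leq r$ and $c\in C_v$, so $|c|\geq m-r$. Consider the set $a'=b_0\cup c$. It belongs to $A$ and contains $b_0$.

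\emph{Case 1: $a'\in H$.} There are at most $\#_r(H)$ choices for $a'$. The set $a$ contains $a'\setminus b_0$, which has at least $m-r$ elements. So each $a'$ leaves at most $\#_{m-r}(H)$ choices for $a$.

\emph{Case 2: $|a'|=m-j$ with $j\geq1$.} There are at most $\#_r(A_{m-j})$ choices for $a'$. We have
\[
|c\cap b_0|=|c|-|a'\setminus b_0|\geq(m-r)-(m-j-r)=j\,.
\]
So $j\leq r$, and $c$ contains one of the $\binom rj$ subsets $J\subseteq b_0$ of size $j$. Then $a$ contains the $(m-r)$-element set $(a'\setminus b_0)\cup J$. Each pair $(a',J)$ therefore leaves at most $\#_{m-r}(H)$ choices for $a$.

Adding the two cases gives the denominator in the theorem. \qed

\section{Proof of Theorem~\ref{thm:cover}}

We keep the notation of Section~\ref{sec:deg}. In the spirit of Schnorr's elimination argument~\cite{Sch}, we prune the families $B_v$ from the inputs upwards and count the sets lost on the way. For each node $v$, we define a family $K_v\subseteq B_v$ of at most $k$ \emph{kept} sets and a family $L_v$ of \emph{lost} sets.

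At an input, put $K_v=B_v$ and $L_v=\emptyset$. At a gate $v$ with predecessors $u$ and $w$, put $R_v=K_u\cup K_w$ if $v$ is a sum, and $R_v=K_u*K_w$ if $v$ is a product. In both cases $R_v\subseteq B_v$. If $|R_v|\leq k$, put $K_v=R_v$ and $L_v=\emptyset$.

Otherwise, apply coverability to the rectangle $(R_v,C_v)$. Let $C'$ be the set of at most $l$ covering columns. Let $K_v\subseteq R_v$ consist of the covering rows, padded to exactly $k$ rows, and put
\[
L_v=(R_v\setminus K_v)*C'\,.
\]
Then $|L_v|\leq kl$ at a sum gate, and $|L_v|\leq(k^2-k)l$ at a product gate.

\begin{clm}
Suppose that $a\in\min(A)$ is not lost at any node. If $a$ passes through $v$, then $a$ contains a member of $K_v$.
\end{clm}

\begin{proof}
We use induction, the case of an input being clear. Let $v$ be a gate, and write $a=b\cup c$ with $b\in B_v$ and $c\in C_v$. By (P2), (P3) and the induction hypothesis, $a$ contains some $b'\in R_v$. If $K_v=R_v$, we are done.

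Otherwise, note that $b'\cup c$ belongs to $A$ and is a subset of $a$. By minimality, it equals $a$. So $a$ is an entry of $(R_v,C_v)$, and it lies in $K_v*C_v$ or in $R_v*C'$. Since $a\notin L_v$, it lies in $K_v*C_v$ in both cases.
\end{proof}

At the output, $K_v\subseteq A$. By (P1) and the claim, every set of $\min(A)$ that is never lost contains one of the at most $k$ sets kept at the output, and hence equals it. Therefore $|\min(A)|\leq k+\sum_v|L_v|$, as required. \qed

\section{Proof of Lemma~\ref{lem:one}}

The proof starts by passing to a ``spread'' subfamily, a step borrowed from the proofs of sunflower lemmas~\cite{ALWZ}. The balance between small and large sets resembles the protocol of Babai, Frankl and Simon~\cite{BFS} for disjointness under product distributions. Put
\[
\lambda=\frac1{2k^3}\,,\qquad D=\bigg\lceil\sqrt{\frac{n\log k}{\log n}}\,\bigg\rceil\,,\qquad\eta=\lambda^{1+2n/D}\,n^{-D}\,.
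\]
Since $k\leq2^n$, we have $\log(1/\eta)=O(\sqrt{n\log n\log k})$.

\begin{clm}\label{clm:greedy}
For every nonempty $W\subseteq B\times C$, some one-sided rectangle $(B',C')$ with $B'\subseteq B$ and $C'\subseteq C$ contains at least $\eta|W|$ pairs of $W$.
\end{clm}

The lemma follows by applying the claim repeatedly to the pairs not yet covered. There are at most $4^n$ pairs, so none remains after $K=\lceil2n/\eta\rceil$ rounds.

\begin{proof}[Proof of Claim~\ref{clm:greedy}]
For sets $S$ and $T$ of variables, put $W_{S,T}=\{(b,c)\in W:b\supseteq S,\ c\supseteq T\}$. Choose $S$ and $T$ with $|S|+|T|$ as large as possible subject to
\[
|W_{S,T}|\geq\lambda^{(|S|+|T|)/D}\,|W|\,.
\]
The empty sets satisfy this condition, so the choice is possible, and $|W_{S,T}|\geq\lambda^{2n/D}|W|$. Let $(b,c)$ be a uniformly random pair in $W_{S,T}$. By maximality, every set $Z$ with $|Z|\geq D$ satisfies
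\begin{equation}\label{eq:spread}
\Pr[Z\subseteq c]<\lambda\ \text{ if }Z\cap T=\emptyset\,,\qquad
\Pr[Z\subseteq b]<\lambda\ \text{ if }Z\cap S=\emptyset\,.
\end{equation}
Let $p$ be the largest probability with which $b\setminus T$ or $c\setminus S$ takes a single value. We show that $p\geq\lambda n^{-D}$.

Draw $b_1,\ldots,b_k$ from the distribution of $b$ and $c_1,\ldots,c_k$ from the distribution of $c$, all $2k$ sets independently. All unions $b_i\cup c_j$ belong to $A$. Since $A$ has no $k$-grid, two of them coincide, say $b_i\cup c_j=b_{i'}\cup c_{j'}=a$ with $(i,j)\neq(i',j')$. Then $b_i\cup c_{j'}\subseteq a$, and equality holds because $A$ is an antichain. So there are always two equal entries in one row or in one column. There are fewer than $k^3$ pairs of positions that share a row or a column.

Consider the event $b_i\cup c_j=b_{i'}\cup c_j$ for fixed $i\neq i'$ and $j$. It implies that $c_j$ contains the set
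\[
Z=(b_i\mathbin{\triangle}b_{i'})\setminus T\,.
\]
Fewer than $n^D$ sets are at Hamming distance less than $D$ from $b_i\setminus T$, so $\Pr[|Z|<D]\leq pn^D$. The set $c_j$ is independent of $Z$. So, given any $Z$ with $|Z|\geq D$, the inclusion $Z\subseteq c_j$ has probability less than $\lambda$ by~\eqref{eq:spread}. The event thus has probability at most $pn^D+\lambda$. The same bound holds for two entries in one row. Hence $k^3(pn^D+\lambda)\geq1$, which gives $p\geq\lambda n^{-D}$.

By symmetry, we may assume that $b\setminus T$ takes some value $b^*$ with probability $p$. Put
\[
B'=\{b\in B:b\setminus T=b^*\}\,,\qquad C'=\{c\in C:c\supseteq T\}\,.
\]
On $B'\times C'$ we have $b\cup c=b^*\cup c$, so this rectangle is one-sided. It contains at least $p|W_{S,T}|\geq\eta|W|$ pairs of $W$.
\end{proof}

\section{Conclusion and Open Problems}

Each of the two laws that separate the three models can save almost all of the work. The law $x^2=x$ can reduce the size from $2^n/n^{O(1)}$ to a polynomial, and the additional laws of boolean circuits can reduce it from $2^{n-o(n)}$ to a polynomial (Theorem~\ref{thm:opt}). Counting circuits nevertheless admit explicit lower bounds close to $2^n$ (Theorem~\ref{thm:env}), far beyond what is known for deciding circuits.

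For higher envelopes and for homogeneous polynomials, our exponents are linear, but we have not determined the constants.

\begin{probl}
What is the supremum of the constants $c$ for which some homogeneous multilinear polynomials have $\Cnt(f)=n^{O(1)}$ and $\CC(f)\geq2^{cn}$?
\end{probl}

The lower bound in Theorem~\ref{thm:opt}(ii) is not tight up to a polynomial factor. The loss comes from Lemma~\ref{lem:one}.

\begin{probl}
Is there a homogeneous multilinear polynomial with $\dec(f)=n^{O(1)}$ and $\Cnt(f)\geq2^n/n^{O(1)}$?
\end{probl}

Our results do not address Problem~1 of~\cite{Juk15}, on the tropical complexity of $\Path_n$. For its counting complexity, only the constant in the exponent remains to be found.

\begin{probl}
Is $\Cnt(\Path_n)=2^{n-o(n)}$?
\end{probl}

\end{document}
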